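\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\newcommand{\lra}{\longrightarrow}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\LL}{\mathbf{L}}
\newcommand{\HH}{\mathit{HH}}
\newcommand{\pr}{\mathrm{pr}}

\begin{document}

\title[Cotangent cohomology of cones]{The cotangent cohomology of cones over varieties of large degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
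\maketitle

\section*{Introduction}

In this note we compute all the cotangent cohomology groups of the affine cone over a curve of genus $\ge 2$ embedded by a line bundle of large degree. The answer follows from a vanishing theorem for Hochschild homology that holds in every dimension. The positivity required of the embedding does not depend on the cohomological degree.

Let $X$ be a smooth connected complex projective variety of dimension $n\ge1$, let $L$ be an ample line bundle on $X$, and put
\[ A \ = \ \bigoplus_{m\ge0}H^0(X,L^m). \]
Writing $\LL$ for the cotangent complex of $A$ over $\CC$, we are interested in the graded modules
\[ T^i \ = \ \mathrm{Ext}^i_A(\LL,A) \ = \ \bigoplus_\nu T^i_\nu . \]
The first two contain the infinitesimal deformations of the cone and the obstructions to extending them, and together they govern its derived deformations.

Much is known when $i$ is small. Schlessinger \cite{Sch} and Svanes \cite{Sv} compared $T^i$ with cohomology on the punctured cone, in a range limited by the depth of $A$; see also \cite{CI}. Mumford \cite{Mu} proved that $T^1$ has no part of negative degree when $X$ is a non-hyperelliptic curve and $\deg L\gg0$. The groups $T^1$ and $T^2$ of cones over curves were studied further by Wahl \cite{Wahl} and Stevens \cite{St}. Altmann and Stevens \cite{AS} computed all the $T^i$ for the cone over a rational normal curve. To our knowledge the problem of finding the higher $T^i$ has remained open for curves of genus $\ge2$, and we know of no conjecture in the literature predicting the answer.

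Define integers $\ell_1,\ell_2,\dots$ by factoring the Hilbert series:
\begin{equation}\label{deviations}
\sum_{m\ge0} h^0(L^m)\,s^m \ = \ \prod_{t\ge1}(1-s^t)^{(-1)^t\ell_t}.
\end{equation}
Let $P$ be the bundle of principal parts $P^1(L)$ twisted by $L^{-1}$, an extension of $\OO_X$ by $\Omega^1_X$. For $t\ge1$ put
\[ \chi_t \ = \ \sum_{m=0}^{t-1}(-1)^m\,\ell_{t-m}\,h^0(K_X\otimes L^m)\ +\ (-1)^t\,h^0(P\otimes K_X\otimes L^t). \]
On a curve of genus $g$ with $d=\deg L\gg0$, these numbers depend only on $d$ and $g$. For instance $\chi_1=(g-2)d-g^2-3g+4$.

\begin{theoremalpha}\label{A}
Let $X$ be a curve of genus $g\ge2$, and assume that $d=\deg L\gg0$.
\begin{enumerate}
\item[(i)] If $X$ is not hyperelliptic, then for every $i\ge1$ the module $T^i$ is concentrated in degree $1-i$, and
\[ \dim T^1=4g-3,\qquad \dim T^i=\chi_{i-1}\quad(i\ge2). \]
\item[(ii)] If $X$ is hyperelliptic, the graded pieces are as in \textup{(i)} with four exceptions:
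\begin{align*}
\dim T^1_{-1}&=2g+2, & \dim T^2_{-1}&=\chi_1+2g+2,\\
\dim T^2_{-2}&=d-2g-3, & \dim T^3_{-2}&=\chi_2+d-2g-3 .
\end{align*}
\end{enumerate}
\end{theoremalpha}
\noindent Thus Mumford's theorem is the first case of a statement valid for all $i$, and from $T^4$ on one cannot tell whether the curve is hyperelliptic. In (i) it suffices that $d\ge9g$ (Proposition \ref{effective}).

In any dimension, we say that a statement holds for $L\gg0$ if there is an ample $L_0$ such that it holds whenever $L\otimes L_0^{-1}$ is nef.

\begin{theoremalpha}\label{B}
Assume that $L\gg0$. For $i\ge1$ one has $T^i_0=H^i(X,P^*)$, and $T^i_\nu=0$ if $\nu>0$. For every $t\ge1$ there are integers $z_t,w_t\ge0$ with $z_t-w_t=\chi_t$ such that
\[ \dim T^{t+q}_{-t}\ =\ \begin{cases}
\ell_t\,h^q(\OO_X) & 1\le q\le n-2,\\
\ell_t\,h^{n-1}(\OO_X)+w_t & q=n-1\ge1,\\
w_t & q=n-1=0,\\
z_t & q=n,\\
0&\text{otherwise.}\end{cases} \]
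All the $w_t$ vanish if and only if $K_X$ is very ample. If $H^0(K_X)=0$, then all the $z_t$ vanish.
\end{theoremalpha}
\noindent This determines every $\dim T^i_\nu$ when $K_X$ is very ample or has no sections. In the remaining cases with $n\ge2$ our result is incomplete, since we obtain only the differences $z_t-w_t$.

Both theorems are deduced by duality from a statement about an arbitrary line bundle $B$ on $X$. Consider the $A$-module $N=\bigoplus_{m\ge0}H^0(B\otimes L^m)$. Its Hochschild homology carries the Hochschild--Kostant--Rosenberg maps
\begin{align*}
\lambda_{p,t}\colon\ \HH_p(A,N)_t\ &\lra\ H^0\big(X,\Lambda^pP\otimes B\otimes L^t\big),\\
s\otimes a_1\otimes\dots\otimes a_p\ &\longmapsto\ s\,da_1\wedge\dots\wedge da_p ,
\end{align*}
where the differentials are taken on the punctured cone.

\begin{theoremalpha}\label{C}
Fix $B$ and assume that $L\gg0$. Then for every $p\ge1$ the map $\lambda_{p,t}$ is bijective if $t\ge p+2$, and surjective if $t=p+1$. If $B$ is very ample, then every $\lambda_{p,p+1}$ is bijective and $\lambda_{1,1}$ is surjective. If $B$ is not very ample, then either $\lambda_{1,2}$ is not injective or $\lambda_{1,1}$ is not surjective.
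\end{theoremalpha}

The idea is that the Hochschild complex in degree $t$ can be built from the diagonals $x_i=x_{i+1}$ of $X^t$, arranged in a cycle. These diagonals meet transversely unless all of them are imposed, and the excess intersection accounts for the differential forms. What remains is the cohomology of a complex twisted by $L\boxtimes\dots\boxtimes L$. Each factor of $X^t$ is involved in only two diagonals, so Serre vanishing applies uniformly in $t$.

We use several known ideas. Chains of diagonals were used by Inamdar and Mehta \cite{IM} to prove that section rings are Koszul. The device of fixing a coefficient bundle $B$, and applying Serre--Fujita vanishing to the kernel of its evaluation map on a space of configurations, is due to Ein and Lazarsfeld \cite{EL}; its version on Cartesian products appears in \cite{ELY}. The splitting of a truncated resolution in Lemma \ref{uniform} is a standard trick (cf.\ \cite{BV}). Obtaining dimensions from concentration in one degree and an Euler characteristic follows \cite{AS}.

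\section{Proofs}

We prove here Theorems C and B, and deduce Theorem A from them, leaving one computation on hyperelliptic curves to \S2. Write $V=H^0(L)$, and $D_j(A,M)=H_j(\LL\otimes_AM)$ for Andr\'e--Quillen homology. We use the following standard facts (\cite{Q}, \cite[\S\S3.5, 4.2, 4.5]{Lo}).
\begin{itemize}
\item The first Eulerian idempotent $e^{(1)}$ acts on the normalized Hochschild complex $M\otimes A_+^{\otimes p}$ of an $A$-module $M$. It commutes with the boundary $b$, kills non-trivial shuffle products, and cuts out $D_{p-1}(A,M)$ as a direct summand of $\HH_p(A,M)$. For $p=1$ this summand is everything, and for $p\ge2$ it is killed by $\lambda_{p,t}$.
\item $\mathrm{Tor}^A(\CC,\CC)=\HH_*(A,\CC)$ is the free graded-commutative algebra on the spaces $D_{p-1}(A,\CC)$, placed in degree $p$.
\end{itemize}
We also use Fujita's theorem \cite[1.4.35]{PAG}: a fixed coherent sheaf has no higher cohomology after twisting by a sufficiently high power of an ample bundle and by any nef bundle. In particular we assume throughout that $L^m$, $T_X\otimes L^m$ and the $\Omega^q_X\otimes B\otimes L^m$ have no higher cohomology for $m\ge1$.

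Let $\II\subseteq\OO_{X\times X}$ be the ideal of the diagonal $\Delta$. Let $B_1,B_2$ be the two pull-backs of $B$ to $X\times X$, and consider the complex
\[ \EE^\bullet\ =\ \Big[\,H^0(B)\otimes\OO_{X\times X}\lra B_1\oplus B_2\lra B\otimes\OO_\Delta\,\Big] \]
in degrees $0,1,2$. The first map is evaluation, and the second is the difference of the two restrictions. The second map is surjective, and its kernel $\EE$ is an extension of $B_2$ by $B_1\otimes\II$. If $B$ is very ample, then $H^0(B)$ generates $\EE$. Off $\Delta$ this is separation of points. Near $\Delta$ it holds because differences of local coordinates generate $\II$. So $\EE^\bullet$ always has cohomology in degrees $\le1$, and in degree $0$ only when $B$ is very ample.

For a complex $\FF$ on $X\times X$ and $t\ge2$, put
\[ \JJ_t=L^{\boxtimes t}\otimes\bigotimes_{i=1}^{t-1}\pr_{i,i+1}^*\II,\qquad
H^j_t(\FF)=\mathbf{H}^j\big(X^t,\ \pr_{1,t}^*\FF\otimes\JJ_t\big), \]
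the tensor products being derived. The argument rests on three lemmas, which we prove after drawing their consequences.

\begin{lemma}\label{cube}
Let $1\le p\le t-1$. There is a natural map
\[ \partial\colon H_t^{t-p}(\EE^\bullet)\lra\HH_p(A,N)_t. \]
If $H^{t-p}_t(B_1\otimes\II)=0$, then its image has codimension at most $h^0(\Lambda^pP\otimes B\otimes L^t)$. Moreover $\mathrm{Tor}^A_p(\CC,\CC)_t=H^{t-p}_t(\OO_{X\times X})$.
\end{lemma}

\begin{lemma}\label{uniform}
Fix a finite set of bounded complexes of coherent sheaves on $X\times X$ with cohomology in degrees $\le0$. If $L\gg0$, then for every $t\ge2$ and all $\FF_1,\dots,\FF_t$ in this set,
\[ \mathbf{H}^j\Big(X^t,\ L^{\boxtimes t}\otimes\bigotimes_{i\in\mathbf{Z}/t}\pr_{i,i+1}^*\FF_i\Big)=0\qquad\text{for }j>0. \]
\end{lemma}

\begin{lemma}\label{onto}
If $L\gg0$, then $\lambda_{p,t}$ is surjective whenever $t\ge p+1$.
\end{lemma}

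\begin{proof}[Proof of Theorem \ref{C}]
By Lemma \ref{uniform}, for $L\gg0$ and all $t\ge2$ we have
\[ H^j_t(B_1\otimes\II)=0\quad(j\ge1),\qquad H^j_t(\EE^\bullet)=0\quad(j\ge2), \]
and also $H^1_t(\EE^\bullet)=0$ if $B$ is very ample. So if $t\ge p+2$, or if $t=p+1$ and $B$ is very ample, Lemma \ref{cube} bounds the dimension of the source of $\lambda_{p,t}$ by that of its target. By Lemma \ref{onto} the map is then bijective.

The map $\lambda_{1,1}$ is the restriction of sections of $B\boxtimes L$ to the first infinitesimal neighborhood of $\Delta$. Projecting to the second factor identifies it with the map on global sections induced by
\begin{equation}\label{jets}
H^0(B)\otimes L\lra P^1(B)\otimes L .
\end{equation}
For $L\gg0$ its cokernel is the space of sections of the cokernel of \eqref{jets}. Thus $\lambda_{1,1}$ is surjective if and only if $B$ is globally generated and defines an unramified morphism.

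Suppose that this holds, but that the morphism identifies two points $x\ne y$. Identify the fibres of $B$ at $x$ and $y$ accordingly. The space of Hochschild $1$-chains of degree $2$ is $(N_1\otimes V)\oplus(N_0\otimes A_2)$. Viewing $\Theta\in N_1\otimes V$ as a section on $X\times X$, put
\begin{equation}\label{mu}
\mu_{x,y}(\Theta)=\Theta(x,y)-\Theta(y,x),
\end{equation}
and extend $\mu_{x,y}$ by zero on $N_0\otimes A_2$. It kills every boundary
\[ b(s\otimes f\otimes f')=sf\otimes f'-s\otimes ff'+sf'\otimes f. \]
For $L\gg0$ there is a $\Theta$ that vanishes doubly along $\Delta$ and vanishes at $(y,x)$, but not at $(x,y)$. Its class is a non-zero element of $\ker\lambda_{1,2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
By Lemmas \ref{cube} and \ref{uniform}, $\mathrm{Tor}_p^A(\CC,\CC)$ is concentrated in degree $p$. Hence so is $D_{p-1}(A,\CC)$, and by \eqref{deviations} it has dimension $\ell_p$. We may therefore represent $\LL$ by a minimal complex of graded free modules with
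\[ \LL_{p-1}=A(-p)^{\ell_p}. \]
If $A^\vee$ is the graded dual of $A$, then $(T^i_{-t})^*=D_i(A,A^\vee)_t$.

Take $B=K_X$, and let $G=\bigoplus_{m\in\mathbf{Z}}R\Gamma(X,K_X\otimes L^m)$. We represent $G$ by a finite \v{C}ech complex of graded $A$-modules. For $L\gg0$, Serre duality and vanishing give
\[ H^0(G)=N,\qquad H^n(G)=A^\vee,\qquad H^r(G)=H^r(X,K_X)\quad(0<r<n), \]
the last groups lying in internal degree $0$. Since the punctured cone is smooth, the complex of sheaves on $X$ associated to $\LL$ is a resolution of $P$. Thus
\begin{equation}\label{punctured}
H_j(\LL\otimes G)_t=H^{-j}(X,P\otimes K_X\otimes L^t).
\end{equation}
Put $G'=\tau_{\ge1}G$ and $G''=\tau_{\le n-1}G'$, so that there are exact triangles
\[ N\lra G\lra G',\qquad G''\lra G'\lra A^\vee[-n]. \]
A complex of graded $A$-modules with cohomology in internal degree $0$ is quasi-isomorphic to its part of degree $0$, on which $A_+$ acts trivially. Hence
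\[ G''\simeq\bigoplus_{0<r<n}H^r(K_X)[-r]. \]

For $t\le0$, the complexes $\LL\otimes N$ and $\LL\otimes G''$ have no homology in degree $t$. So \eqref{punctured} and Serre duality give $T^i_{-t}=H^i(P^*\otimes L^{-t})$. This proves the assertions about $\nu\ge0$.

Now let $t\ge1$. Then \eqref{punctured} vanishes for $j\ne0$, and the first triangle gives
\[ H_j(\LL\otimes G')_t=\begin{cases}\mathrm{coker}\,\lambda_{1,t}&j=0,\\ \ker\lambda_{1,t}&j=1,\\ D_{j-1}(A,N)_t&j\ge2.\end{cases} \]
These groups vanish for $j>t$ by the shape of $\LL$, and for $j\le t-2$ by Theorem \ref{C}. Call the two remaining ones $Z_t$ (for $j=t$) and $W_t$ (for $j=t-1$), and let $z_t,w_t$ be their dimensions. Taking Euler characteristics in the first triangle gives $z_t-w_t=\chi_t$.

The space $Z_t$ is a subspace of $N_0^{\ell_t}$, so it vanishes if $H^0(K_X)=0$. On the other hand
\[ W_1=\mathrm{coker}\,\lambda_{1,1},\qquad W_2=\ker\lambda_{1,2},\qquad W_t=e^{(1)}\ker\lambda_{t-1,t}\quad(t\ge3). \]
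So by Theorem \ref{C}, all the $W_t$ vanish exactly when $K_X$ is very ample.

Finally, $H_j(\LL\otimes G'')_t$ is $H^r(K_X)^{\ell_t}$ if $j=t-1-r$ with $0<r<n$, and it is zero otherwise. In particular it vanishes for $j\ge t-1$. The second triangle therefore yields short exact sequences
\[ 0\lra H_j(\LL\otimes G')_t\lra(T^{j+n}_{-t})^*\lra H_{j-1}(\LL\otimes G'')_t\lra0 . \]
The stated dimensions follow, since $h^r(K_X)=h^{n-r}(\OO_X)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
We have $h^1(P^*)=4g-3$ and $h^i(P^*)=0$ for $i\ge2$. If $X$ is not hyperelliptic then $K_X$ is very ample, and (i) is the case $n=1$ of Theorem \ref{B}. For (ii), combine Theorem \ref{B} with the values of $w_t$ given by Proposition \ref{hyper}.
\end{proof}

It remains to prove the lemmas.

\begin{proof}[Proof of Lemma \ref{cube}]
We first replace $N$ by a bimodule that distinguishes left from right multiplication. Let
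\[ \widetilde N(B)=\bigoplus_{a,c\ge0}H^0(B\otimes L^{a+c})\,u^av^c, \]
graded by $a+c$. An element $f\in A_m$ acts on the right by $fu^m$ and on the left by $fv^m$. Setting $u=v=1$ gives an exact sequence of graded bimodules
\begin{equation}\label{uv}
0\lra\widetilde N(B\otimes L)(-1)\xrightarrow{\ u-v\ }\widetilde N(B)\lra N\lra0 .
\end{equation}

Consider a cycle with vertices $0,1,\dots,t$. On $X^t$, form the ordinary tensor product of complexes
\[ \pr_{1,t}^*\EE^\bullet\ \otimes\ \bigotimes_{i=1}^{t-1}\pr_{i,i+1}^*\big[\OO\to\OO_\Delta\big]\ \otimes\ L^{\boxtimes t}. \]
Its summands are indexed by the subsets $I$ of the $t+1$ edges of the cycle, and the summand for $I$ lies in degree $|I|$. Here the four summands of $\EE^\bullet$ record which of the two edges at $0$ belong to $I$. Let $\mathcal K$ be the quotient obtained by deleting the term of top degree $t+1$.

A subset $I$ with $|I|=t-p$ and $p\ge0$ divides the vertices into $p+1$ arcs. Suppose that the arc through $0$ has $a$ vertices after $0$ and $c$ before it, and that the others have $m_1,\dots,m_p$ vertices. The corresponding summand has no higher cohomology, and its space of sections is
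\[ H^0(B\otimes L^{a+c})\otimes A_{m_1}\otimes\dots\otimes A_{m_p}. \]
Adding an edge to $I$ multiplies two cyclically adjacent factors. So, up to the signs of the summands, $H^0(X^t,\mathcal K)$ is the normalized Hochschild complex of $\widetilde N(B)$ in degree $t$, and
\[ \mathbf{H}^{t-p}(X^t,\mathcal K)=\HH_p\big(A,\widetilde N(B)\big)_t . \]

Let $\mathcal D$ be the derived tensor product of the same complexes, formed from locally free resolutions of their terms and filtered by $|I|$. It is quasi-isomorphic to $\pr_{1,t}^*\EE^\bullet\otimes\JJ_t$. If $I$ is a proper subset, the diagonals involved form a forest on $\{1,\dots,t\}$. They then meet transversely, and there are no higher Tor's. If $I$ is everything, the first $t-1$ diagonals cut out the small diagonal, which lies inside the last one. The corresponding graded piece $\mathcal T$ thus has homology sheaves $\Omega^q_X\otimes B\otimes L^t$ on the small diagonal, in homological degree $q$. From the triangle $\mathcal T[-t-1]\to\mathcal D\to\mathcal K$ we get an exact sequence
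\begin{equation}\label{first}
H^{t-p}_t(\EE^\bullet)\lra\HH_p\big(A,\widetilde N(B)\big)_t\lra H^0(\Omega^p_X\otimes B\otimes L^t).
\end{equation}
We define $\partial$ by composing the first map with the map to $\HH_p(A,N)_t$.

Now apply the same argument to the cycle with vertices $1,\dots,t$, with $\EE^\bullet$ replaced by the complex $[B_1\to B\otimes\OO_\Delta]$ in degrees $0,1$. The vertex $1$ carries $B\otimes L$ and plays the role of $0$. We obtain an exact sequence
\begin{equation}\label{second}
H^{t-p}_t(B_1\otimes\II)\lra\HH_{p-1}\big(A,\widetilde N(B\otimes L)\big)_{t-1}\lra H^0(\Omega^{p-1}_X\otimes B\otimes L^t).
\end{equation}
If the first term vanishes, then by \eqref{uv}, \eqref{first} and \eqref{second} the image of $\partial$ has codimension at most
\[ h^0(\Omega_X^p\otimes B\otimes L^t)+h^0(\Omega_X^{p-1}\otimes B\otimes L^t)=h^0(\Lambda^pP\otimes B\otimes L^t). \]

If one omits $\EE^\bullet$ altogether, all the intersections are transverse, and one obtains the bar complex of $A$. This gives the last assertion.
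\end{proof}

\begin{proof}[Proof of Lemma \ref{uniform}]
Fix an ample line bundle $H$ on $X$. Each $\FF$ in the given set has a resolution in degrees $\le0$ by finite sums of bundles $H^{-a}\boxtimes H^{-a}$ with $a\ge0$. Discard the terms of degree $<-m$, and call the result $Q$. For large $m$ there is a coherent sheaf $\mathcal R$ and a triangle
\[ \mathcal R[m]\lra Q\lra\FF\lra\mathcal R[m+1]. \]
Ext groups of coherent sheaves on $X\times X$ vanish above degree $2n$, so the last map is zero when $m$ is large enough. Thus $\FF$ is a direct summand of $Q$ in the derived category.

Let $a_0$ be the largest exponent $a$ occurring in these finitely many complexes $Q$. The complex in the lemma is a direct summand of a bounded complex in degrees $\le0$ whose terms are sums of line bundles
\[ (L\otimes H^{-a_1})\boxtimes\dots\boxtimes(L\otimes H^{-a_t}),\qquad 0\le a_i\le2a_0. \]
For $L\gg0$, none of the bundles $L\otimes H^{-a}$ with $0\le a\le2a_0$ has higher cohomology. This condition does not involve $t$, and the K\"unneth formula completes the proof.
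\end{proof}

\begin{proof}[Proof of Lemma \ref{onto}]
We may assume that $p\le n+1$. Put $m=t-p\ge1$. On $X^{p+1}$, with coordinates $x_0,\dots,x_p$, let $\mathfrak a=\sum_i\pr_{0,i}^*\II^2$. By Fujita's theorem, for $L\gg0$ and all $m\ge1$,
\[ H^1\big(X^{p+1},\ \mathfrak a\otimes((B\otimes L^m)\boxtimes L^{\boxtimes p})\big)=0. \]
Hence $N_m\otimes V^{\otimes p}$ maps onto $H^0(B\otimes L^m\otimes P^1(L)^{\otimes p})$. Pass to the alternating parts, and recall that the elements of $N_m\otimes\Lambda^pV$ are Hochschild cycles.
\end{proof}

\section{Complements}

We now treat hyperelliptic curves, give an explicit bound in Theorem \ref{A}(i), and raise a question about higher dimensions. In the two propositions $X$ is a curve, $B=K=K_X$, and $\Delta_{i,j}\subseteq X^t$ is the divisor $x_i=x_j$. We put
\[ \JJ_t=L^{\boxtimes t}(-\Delta_{1,2}-\dots-\Delta_{t-1,t}),\qquad \JJ_t^\circ=\JJ_t(-\Delta_{t,1}). \]

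\begin{proposition}\label{hyper}
If $X$ is hyperelliptic and $d\gg0$, then $w_1=2g+2$, $w_2=d-2g-3$, and $w_t=0$ for all $t\ge3$.
\end{proposition}

\begin{proof}
Let $\pi\colon X\to\PP^1$ be the double cover, with involution $\iota$ and ramification divisor $R$. Let $y\in H^0(\pi^*\OO(g+1))$ be the anti-invariant section with divisor $R$. We identify $K$ with $\iota^*K$ through $K=\pi^*\OO(g-1)$. The cokernel of \eqref{jets} has length $\deg R$, so $w_1=2g+2$.

From now on $t\ge2$. Let $\Gamma\subseteq X\times X$ be the graph of $\iota$, and let $\Gamma_{i,i+1}\subseteq X^t$ be its pull-backs, with indices modulo $t$. Each vanishing of higher cohomology on $X^t$ used below is an instance of Lemma \ref{uniform}, for one finite list of sheaves.

\smallskip
\emph{Generators.} The map $(\beta,\beta')\mapsto(\beta-\beta')|_\Gamma$ identifies the cokernel of $H^0(K)\otimes\OO\to\EE$ with $K_1(-\Delta)|_\Gamma$. Therefore
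\[ H^1_t(\EE^\bullet)=H^0\big(\Gamma_{t,1},\ K_1\otimes\JJ_t^\circ\big). \]
Every element of this space lifts to a section $\Theta$ of $K_1\otimes\JJ_t^\circ$ on $X^t$. Its image under $\partial$ is the class $[\Theta]$ of $\Theta$, viewed as a Hochschild cycle in $N_1\otimes V^{\otimes(t-1)}$.

The map $\lambda_{t-1,t}$ kills these classes. Indeed, on a curve it involves only derivatives of order $\le1$ along the small diagonal, where $\Theta$ vanishes to order at least $t$. By Lemmas \ref{cube} and \ref{onto}, the classes $[\Theta]$ therefore fill up $\ker\lambda_{t-1,t}$.

\smallskip
\emph{Relations.} We have just seen that $[\Theta]=0$ if $\Theta$ is a section of $K_1\otimes\JJ_t^\circ(-\Gamma_{t,1})$. Let $(\rho f)(x_1,\dots,x_t)=f(x_2,\dots,x_t,x_1)$. For $s\in H^0(K)$ and $f\in H^0(\JJ_t^\circ)$, the boundary of $s\otimes f$ gives
\begin{equation}\label{rotate}
[\,s(x_1)f\,]=(-1)^{t+1}[\,s(x_1)\,\rho f\,].
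\end{equation}
The rotation $\rho$ permutes the divisors $\Gamma_{i,i+1}$ cyclically. Moreover $H^0(K)\otimes H^0(\JJ_t^\circ(-\Gamma_{i,i+1}))$ maps onto $H^0(K_1\otimes\JJ_t^\circ(-\Gamma_{i,i+1}))$. Hence $[\Theta]=0$ for all $\Theta$ in any of the latter spaces.

Put $Y=\bigcap_i\Gamma_{i,i+1}$. If $t$ is odd, the $t$ divisors meet transversely in the points $(w,\dots,w)$ with $w\in R$. If $t$ is even, any $t-1$ of them meet transversely in the curve $Y=\{(x,\iota x,\dots,x,\iota x)\}\cong X$. The Koszul complex of these divisors shows that $[\Theta]$ depends only on the restriction of $\Theta$ to $Y$. It also shows that all sections of $\JJ_t^\circ|_Y$ and of $K_1\otimes\JJ_t^\circ|_Y$ lift to $X^t$.

Suppose that $t=2r$, and put $e=r(d-2g-2)-2$. Since $L\otimes\iota^*L=\pi^*\OO(d)$, we have
\[ H^0\big(Y,K_1\otimes\JJ^\circ_t\big)=y^t\,H^0\big(\OO_{\PP^1}(e+g+1)\big)\ \oplus\ y^{t+1}H^0\big(\OO_{\PP^1}(e)\big). \]
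The first summand is spanned by products $sf$ with $s\in H^0(K)$ and $f|_Y$ invariant under $\iota$. Since $\rho$ acts on $Y$ as $\iota$, their classes vanish by \eqref{rotate}. So the second summand maps onto $\ker\lambda_{t-1,t}$. When $t=2$ this map is also injective, as one sees by applying the cocycles $\mu_{x,\iota x}$ of \eqref{mu}. Thus $w_2=e+1=d-2g-3$.

\smallskip
\emph{Shuffles.} Let $t\ge3$. We must show that $\ker\lambda_{t-1,t}$ is spanned by classes killed by $e^{(1)}$. Fix a divisor $D$ consisting of three general points, and let $\delta$ be the cubic form vanishing on $\pi(D)$. Take $s\in H^0(K(D))$, and let $f\in H^0(L(-D))^{\otimes t}$ be a section of $\JJ_t$ that is a non-trivial shuffle product.

The boundary $b(s\otimes f)$, computed in the module attached to $K(D)$, is a cycle with coefficients in $N$, and it is killed by $e^{(1)}$. It comes from the section $(s(x_1)f,\,s(x_t)f)$ of $\EE\otimes\JJ_t$. Its class therefore corresponds to the section
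\begin{equation}\label{decomposable}
(s-\iota^*s)\cdot f|_Y
\end{equation}
of $K_1\otimes\JJ_t^\circ|_Y$. The map $s\mapsto s-\iota^*s$ has kernel $H^0(K)$, of codimension two. Hence $s-\iota^*s=yh/\delta$, where $h$ can be any linear form on $\PP^1$.

Let $q_1,\dots,q_r$ be symmetric sections of $L(-D)^{\boxtimes2}(-2\Delta)$. For $d\gg0$ one has $q_a|_\Gamma=y^2\delta h_a$, where $h_a$ can be any form of degree $d-2g-5$. Write $*$ for the signed shuffle product. Shuffle products of the $q_a$, and of sections $f_0$ of $L(-D)$, vanish whenever two consecutive arguments coincide. Expanding along the first argument, only the terms that pair it with the second or with the last argument survive in the following evaluation, and by induction
\[ (q_1*\dots*q_r)(x,x',\dots,x,x')=2^{r-1}r!\,\prod_aq_a(x,x'). \]
In the same way, only the terms with $f_0$ in the first or last position survive in
\[ (f_0*q_1*\dots*q_r)(x,x',\dots,x',x)=2^{r}r!\,f_0(x)\prod_aq_a(x,x'). \]

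If $t=2r+1$, take $f=f_0*q_1*\dots*q_r$. Choose $h$ and the $h_a$ non-zero on $\pi(R)$. The second formula shows that the value of \eqref{decomposable} at $(w,\dots,w)$ is a non-zero multiple of $f_0(w)$. As $f_0$ varies, these sections span $H^0(Y,K_1\otimes\JJ_t^\circ)$.

If $t=2r\ge4$, take $f=q_1*\dots*q_r$. By the first formula, the sections \eqref{decomposable} span
\[ y^{t+1}\delta^{r-1}H^0\big(\OO_{\PP^1}(e-3r+3)\big). \]
For $d\ge2g+8$ we have $e\ge6(r-1)-1$. So two choices of $D$ with coprime $\delta$ give all of $y^{t+1}H^0(\OO_{\PP^1}(e))$.
\end{proof}

\begin{proposition}\label{effective}
If $X$ is not hyperelliptic, then the conclusion of Theorem \textup{\ref{A}(i)} holds whenever $d\ge9g$.
\end{proposition}

\begin{proof}
The conditions on line bundles on $X$ itself are clear, so we check the remaining vanishings. Let $f_1,f_2$ be the classes of the fibres of $X\times X$. The class $(g+3)(f_1+f_2)-\Delta$ is nef, because $X$ has a very ample line bundle of degree $g+3$. The class $(g-1)(f_1+f_2)+\Delta$ is nef, because it has degree zero on $\Delta$.

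Consider a line bundle on $X^t$ obtained from a box product by subtracting and adding diagonals. Suppose that the $i$-th factor has degree $a_i$, and is involved in $c_i^-$ subtracted and $c_i^+$ added diagonals, counted with multiplicity. By Kodaira vanishing, the bundle has no higher cohomology provided that
\begin{equation}\label{kodaira}
a_i>2g-2+(g+3)c_i^-+(g-1)c_i^+\qquad\text{for all }i.
\end{equation}
This gives $H^j_t(\OO)=H^j_t(K_1\otimes\II)=0$ for $j>0$. It also gives Lemma \ref{onto}, where now $p\le2$: resolve $\mathfrak a$ by the Koszul complex on the divisors $2\Delta_{0,i}$, and use that $d>4g+12$.

Since $K$ is very ample, $\EE^\bullet$ is quasi-isomorphic to the kernel $M$ of a surjection from $H^0(K)\otimes\OO$ onto the rank two bundle $\EE$. The Buchsbaum--Rim complex \cite[Appendix B.2]{PAG} gives an exact sequence
\[ \Lambda^4H^0(K)\otimes\EE^*\otimes\det\EE^*\lra\Lambda^3H^0(K)\otimes\det\EE^*\lra M\lra0 . \]
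By \eqref{kodaira} applied on the fibres, $\JJ_t$ has no higher direct images under $\pr_{1,t}$. So on vector bundles $H^j_t$ is computed on the surface $X\times X$, and it vanishes for $j>2$. To prove that $H^j_t(M)=0$ for $j>0$, it is then enough to prove the same for $\det\EE^*$ and $\EE^*\otimes\det\EE^*$. These are built from the line bundles
\[ K_1^{-1}K_2^{-1}(\Delta),\qquad K_1^{-1}K_2^{-2}(\Delta),\qquad K_1^{-2}K_2^{-1}(2\Delta). \]
At the two ends of the chain one has $a_i\ge d-4(g-1)$, $c_i^-=1$ and $c_i^+\le2$. So \eqref{kodaira} holds once $d>9g-5$.

Finally, the kernel of \eqref{jets} is a quotient of a sum of copies of $L\otimes K^{-3}$, which is non-special. Hence $\lambda_{1,1}$ is surjective.
\end{proof}

When $n\ge2$ and $K_X$ has sections without being very ample, Theorem \ref{B} leaves the numbers $w_t$ undetermined. Proposition \ref{hyper} suggests that they are governed by the fibres of the canonical map. The first case to understand is the following.

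\begin{question}
Suppose that $K_X$ is globally generated, and that every fibre of the canonical morphism has length at most two. If $L\gg0$, is $w_t=0$ for all $t\ge3$?
\end{question}

\begin{thebibliography}{99}

\bibitem{AS} K. Altmann and J. Stevens, \emph{Cotangent cohomology of rational surface singularities}, Invent. Math. \textbf{138} (1999).

\bibitem{BV} A. Bondal and M. Van den Bergh, \emph{Generators and representability of functors in commutative and noncommutative geometry}, Mosc. Math. J. \textbf{3} (2003).

\bibitem{CI} J. A. Christophersen and N. Ilten, \emph{Vanishing cotangent cohomology for Pl\"ucker algebras}, Comm. Algebra \textbf{44} (2016).

\bibitem{EL} L. Ein and R. Lazarsfeld, \emph{The gonality conjecture on syzygies of algebraic curves of large degree}, Publ. Math. IH\'ES \textbf{122} (2015).

\bibitem{ELY} L. Ein, R. Lazarsfeld and D. Yang, \emph{A vanishing theorem for weight-one syzygies}, Algebra Number Theory \textbf{10} (2016).

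\bibitem{IM} S. P. Inamdar and V. B. Mehta, \emph{Frobenius splitting of Schubert varieties and linear syzygies}, Amer. J. Math. \textbf{116} (1994).

\bibitem{PAG} R. Lazarsfeld, \emph{Positivity in Algebraic Geometry I}, Springer, 2004.

\bibitem{Lo} J.-L. Loday, \emph{Cyclic Homology}, second edition, Springer, 1998.

\bibitem{Mu} D. Mumford, \emph{A remark on the paper of M. Schlessinger}, Rice Univ. Studies \textbf{59} (1973).

\bibitem{Q} D. Quillen, \emph{On the (co-)homology of commutative rings}, Proc. Sympos. Pure Math. \textbf{17}, Amer. Math. Soc., 1970.

\bibitem{Sch} M. Schlessinger, \emph{On rigid singularities}, Rice Univ. Studies \textbf{59} (1973).

\bibitem{St} J. Stevens, \emph{Deformations of Singularities}, Lecture Notes in Math. \textbf{1811}, Springer, 2003.

\bibitem{Sv} T. Svanes, \emph{Some criteria for rigidity of noetherian rings}, Math. Z. \textbf{144} (1975).

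\bibitem{Wahl} J. Wahl, \emph{Gaussian maps on algebraic curves}, J. Differential Geom. \textbf{32} (1990).

\end{thebibliography}

\end{document}
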